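# Determination of the top quark mass from leptonic observables without a production model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive sum rules for the top quark mass that involve only the charged lepton and the missing transverse momentum of single-lepton events. They hold exactly inside given cuts on the lepton's transverse momentum and pseudorapidity, for any distribution of top momenta. In the narrow-width approximation, the uncertainties due to production scales and PDFs, which amount to 0.8 GeV in the moment method of Frixione and Mitov, therefore vanish. One family of sum rules is linear in the missing momentum and holds to all orders in QCD for unpolarised or mirror-symmetric samples. A second also allows arbitrary polarisation, for Born-level decays. We prove that both determine the mass uniquely at the Born level, and that no sum rule with these properties can be built from charged leptons alone.

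## 1 Introduction

Two of the most precise values of the top quark mass are [1, 2]

$$m_t=172.52\pm0.33\ {\rm GeV}\quad[\text{ATLAS+CMS, direct}],$$

$$m_t=172.81\pm0.26\ {\rm GeV}\quad[\text{global PDF analysis}].\tag{1.1}$$

The first relies on the simulation of jets, and the second on the calculation of $t\bar t$ production. A determination that needs neither would test both.

Frixione and Mitov [3] reduced the dependence on jets by using Mellin moments of charged-lepton distributions. The price is a dependence on production, since a harder lepton spectrum may signal either a heavier top or a faster one. Variations of the scales and PDFs gave an error of about 0.8 GeV, and changing the functional form of the scale moved the result by more than 2 GeV. They also pointed out that new physics in production can shift the mass without enlarging its estimated error. ATLAS later applied leptonic distributions to data, with a theory error of 1.2 GeV [4]. The observables have been studied with improved generators [5] and computed at the NNLO [6]. In all these approaches production remains an input.

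The weight-function method of Kawabata, Shimizu, Sumino and Yokoya [7, 8] is independent of the top velocity, provided that no cuts are applied. In their analysis the leptons outside the acceptance are supplied by a simulation. At the LO this brings back a scale uncertainty of about 1.4 GeV and a PDF uncertainty of at least 0.6 GeV [8].

We shall show that the dependence on production can be removed exactly, using accepted leptons only. The additional input is the missing transverse momentum. Its mean projection on the lepton direction is fixed by the lepton distribution itself and by the mass. The resulting sum rules require no reconstruction of the top quark, its $b$-jet, or the longitudinal momentum of the neutrino.

Our result concerns the production error, which is the figure of merit of ref. [3]. It is analytic, and we do not estimate a total uncertainty. It also applies to single-lepton events without cuts on the leptonic top's $b$-jet, whereas ref. [3] uses dilepton events with $b$-jet cuts.

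Section 2 sets out the method and its assumptions. In sect. 3 we derive the moment relations (sect. 3.1), include the lepton cuts (sect. 3.2) and polarisation (sect. 3.3), and solve for the mass (sect. 3.4). Section 3.5 explains why charged leptons do not suffice, and sect. 4 contains our conclusions. The longer calculations are in the appendices.

## 2 The method

We consider events with one leptonically decaying top quark or antiquark,

$$pp\to t+X,\qquad t\to\ell^+(p)\,\nu(k)\,X_b .\tag{2.1}$$

The system $X$ is arbitrary, except that it carries no invisible momentum. For example, it may contain a hadronic $\bar t$. The lepton is massless and must satisfy

$$p_T\ge p_0,\qquad|\eta|\le\eta_c .\tag{2.2}$$

Any positive $p_0$ and $\eta_c$ are allowed, including the values 20 GeV and 2.4 of ref. [3]. We make three assumptions:

- Production and decay factorise, as they do in the narrow-width approximation for the top.
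- Further cuts or weights depend on $X$ only, so that the measurement is inclusive in $X_b$.
- The top energy is bounded, as it is at any collider.

Production and selection then enter only through a distribution $d\mu(u)$ of top four-velocities and a mean spin vector $s(u)$. We treat these as unknown.

The closest earlier construction is that of refs. [7, 8], from which we take the idea of locating the mass as the zero of a weighted average. Those papers also build weights by averaging over a rest-frame spectrum, as we do in sect. 3.2. Their method, like that of the energy peak [9], needs an integral over all directions of the decay product. Our relations are local in the lepton direction, and this is what makes angular cuts possible. They resemble Tweedie's formula in statistics [10], which expresses a conditional mean through derivatives of an observed density. The use of Mellin moments follows ref. [3].

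### 2.1 Definition of the moments

Let $\phi$ be the lepton azimuth. We resolve the missing transverse momentum along and across the lepton:

$$k_\parallel=k_x\cos\phi+k_y\sin\phi,\qquad k_\perp=-k_x\sin\phi+k_y\cos\phi .\tag{2.3}$$

Averages over events are denoted by $\langle\cdot\rangle$, and their normalisation will be irrelevant. Our moments have the form $\langle\chi\,p_T^j\,O\rangle$ with ${\rm Re}\,j\ge0$. Here $O$ is a polynomial in $p_T$, $k_\parallel$ and $k_\perp$, and $\chi(\eta,\phi)$ is a smooth function that vanishes for $|\eta|\ge\eta_c$.

The decay is described by the rest-frame energies $E_\ell$ and $E_\nu$, and by $q^2=(p+k)^2$. We set

$$x=\frac{2E_\ell}{m_t}\le1,\qquad x_\nu=\frac{2E_\nu}{m_t},\qquad\rho=\frac{q^2}{m_t^2},\qquad d=x\,x_\nu-\rho ,\tag{2.4}$$

and define the moments of the unpolarised decay by

$$[f]_j=\frac1\Gamma\int d\Gamma\,x^jf .\tag{2.5}$$

These are the only theoretical input. They follow from the inclusive heavy-to-light structure functions, which are known through ${\cal O}(\alpha_S^3)$ for a massless $b$ quark [11].

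### 2.2 Extraction of the mass and its uncertainties

We shall construct weights $w(p,\vec k_T;m)$ that vanish outside the region (2.2). They depend on a trial mass $m$ through the decay distribution, and they satisfy

$$\langle w(m_t)\rangle=0\qquad\text{for every }d\mu .\tag{2.6}$$

The mass is extracted as the zero of the measured $\langle w(m)\rangle$.

In ref. [3], the theory error is the displacement of the extracted mass under variations of the production scales and PDFs. These act only on $d\mu$ and $s$. For weights that obey eq. (2.6) for the relevant class of $s$, the displacement is zero. The same is true for higher orders in production, initial-state showers, and new mechanisms of top production.

### 2.3 Theory biases

Equation (2.6) gives no protection against an incorrect description of the decay. Nor does it cover violations of our assumptions, such as finite-width effects of the top, backgrounds, or cuts that involve $X_b$. The last category includes the isolation of the lepton from its own $b$-jet. These effects require separate corrections.

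Polarisation can be dealt with inside the method. We call a sample *mirror-symmetric* if it is invariant under a reflection $R$ in a plane containing the beam. The reflection acts as $(u,s)\to(Ru,-Rs)$. This symmetry holds for QCD production at any order.

By Lorentz and time-reversal invariance, the spin enters the inclusive decay only through terms proportional to $s\cdot p$ and $s\cdot k$. Both change sign under $R$. For a weight that is even under $R$, a mirror-symmetric sample is therefore equivalent to an unpolarised one. Weak production, or cuts on the decay products of a second top, can break the symmetry. We treat that case in sect. 3.3.

## 3 Results

### 3.1 Calculation of the moments

Let $\nabla=(\partial_\phi,\partial_\eta)$ and $\Delta=\nabla^2$. We claim that, for unpolarised tops and any $d\mu$,

$$\langle\chi\,p_T^{j+1}k_\parallel\rangle=A_j\Big\langle\Big(\frac{\Delta\chi}{(j+2)^2}-\chi\Big)p_T^j\Big\rangle+Q_j\,\langle\chi\,p_T^{j+2}\rangle ,\tag{3.1}$$

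$$\langle\chi\,p_T^{j+1}k_\perp\rangle=-\frac{2A_j}{j+2}\,\langle\partial_\phi\chi\;p_T^j\rangle ,\tag{3.2}$$

where

$$A_j=\frac{[q^2]_j}{4\,[1]_j},\qquad Q_j=\frac{[\,d+\rho/(j+2)\,]_j}{[x^2]_j}.\tag{3.3}$$

For complex $j$ the relations are understood with the denominators cleared. The only property of the decay that we use is rotational invariance. The relations thus include the $W$ width, the $b$ mass, and QCD corrections of any order.

**Kinematics.** Write $p=p_T\,n$, with $n=(\cosh\eta,\cos\phi,\sin\phi,\sinh\eta)$. For a four-vector $v$ with $n\cdot v>0$, define

$$\mathbf y(v)=\nabla\ln(n\cdot v),\qquad z(v)=\frac{v_\parallel}{n\cdot v}.$$

Let $\bar n$ be $n$ with its transverse components reversed. The vectors $n,\bar n,\partial_\phi n,\partial_\eta n$ form a null tetrad, with $n\cdot\bar n=2$ and $\bar n\cdot v=n\cdot v+2v_\parallel$. Hence

$$v\cdot v'=(n\cdot v)(n\cdot v')\,\big(1+z(v)+z(v')-\mathbf y(v)\cdot\mathbf y(v')\big).\tag{3.4}$$

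For the top we write $N=n\cdot u$, $\nu=N^{-2}$, $\mathbf y=\mathbf y(u)$ and $z=z(u)$. For the neutrino we write $\mathbf Y=\mathbf y(k)$ and $Z=z(k)$. The $\phi$ components of $\mathbf y$ and $\mathbf Y$ are called $y$ and $Y$. Since $E_\ell=p_TN$ and $n\cdot k=q^2/(2p_T)$,

$$p_T=\frac{m_tx}{2N},\qquad Z=\frac{2p_Tk_\parallel}{q^2},\qquad Y=-\frac{2p_Tk_\perp}{q^2}.\tag{3.5}$$

Applying eq. (3.4) to $u^2=1$, $k^2=0$ and $u\cdot k=E_\nu$ gives

$$\mathbf y^2=1+2z-\nu,\qquad\mathbf Y^2=1+2Z,\qquad(\mathbf Y-\mathbf y)^2=\nu\,d/\rho .\tag{3.6}$$

The components of $\boldsymbol\delta=\mathbf Y-\mathbf y$ are $(\partial_in-y_in)\cdot k/(n\cdot k)$. The two vectors $\partial_in-y_in$ are orthonormal, and are orthogonal to both $u$ and $n$. Thus $\boldsymbol\delta$ is proportional to the rest-frame neutrino momentum transverse to the lepton, and its direction is uniformly distributed. With a bar for the average over that direction, eq. (3.6) implies

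$$\bar Y=y,\qquad\bar Z=z+\frac{\nu\,(d-\rho)}{2\rho}.\tag{3.7}$$

**Moments.** The invariant measure is $p_Tdp_T\,d\eta\,d\phi=E_\ell dE_\ell\,d\Omega$, so the rest-frame solid angle is $d\Omega=d\eta\,d\phi/N^2$. Define

$$J(f)=\Big(\frac{m_t}2\Big)^j\int d\mu(u)\int\frac{d\eta\,d\phi}{4\pi}\,N^{-j-2}f .\tag{3.8}$$

From eqs. (3.5) and (3.7),

$$\begin{aligned}
\langle\chi p_T^j\rangle&=[1]_j\,J(\chi),\\
\langle\chi p_T^{j+2}\rangle&=\tfrac14m_t^2\,[x^2]_j\,J(\chi\nu),\\
\langle\chi p_T^{j+1}k_\parallel\rangle&=\tfrac12[q^2]_j\,J(\chi z)+\tfrac14m_t^2\,[d-\rho]_j\,J(\chi\nu),\\
\langle\chi p_T^{j+1}k_\perp\rangle&=-\tfrac12[q^2]_j\,J(\chi y).
\end{aligned}\tag{3.9}$$

Direct differentiation gives $\Delta N=(1+2z)N$. Together with the first of eqs. (3.6), this yields

$$\Delta N^{-j-2}=(j+2)\big((j+2)(1+2z)-(j+3)\nu\big)N^{-j-2}.\tag{3.10}$$

We multiply by $\chi$ and integrate by parts. There are no boundary terms, and we obtain

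$$2J(\chi z)=\frac{J(\Delta\chi)}{(j+2)^2}-J(\chi)+\frac{j+3}{j+2}\,J(\chi\nu).\tag{3.11}$$

Similarly, $J(\chi y)=J(\partial_\phi\chi)/(j+2)$. Substitution into eq. (3.9) proves eqs. (3.1) and (3.2).

**A check.** Take $j=0$, no cuts, and a top of fixed velocity. Covariance and the known traces of $\langle p^\mu p^\nu\rangle$ and $\langle p^\mu k^\nu\rangle$ give

$$\langle p_T^2\rangle=\tfrac23(1+2u_T^2)\,[E_\ell^2]_0,\qquad\langle p_Tk_\parallel\rangle+\tfrac14[q^2]_0=\tfrac23(1+2u_T^2)\,[E_\ell E_\nu-q^2/8]_0 .$$

The velocity cancels in the ratio, which equals $Q_0$.

### 3.2 Effects of the lepton cuts

Equation (3.1) already respects the cut on $\eta$. The cut on $p_T$ can be met by superposing moments, because $x\le1$.

**Lemma.** *Suppose that $\sum_ac_a(j)\langle O_a\,p_T^j\rangle=0$ for all imaginary $j$. Let the $O_a$ be bounded, and let each $c_a$ be a polynomial in $j$ and in moments $[f]_j$ of bounded functions. Define operators $\hat c_a$ by the replacements*

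$$j\ \to\ \theta=p_T\frac{d}{dp_T},\qquad[f]_j\ \to\ \big(g\mapsto[\,f\,g(xp_T)\,]_0\big).\tag{3.12}$$

*If $g$ is smooth and vanishes for $p_T\le p_0$, then $w=\sum_aO_a\,\hat c_ag$ vanishes for $p_T\le p_0$, and $\langle w\rangle=0$.*

*Proof.* The operators commute, and $\hat c_a\,p_T^j=c_a(j)\,p_T^j$. The value of $\hat c_ag$ at $p_T$ involves $g$ only on $(0,p_T]$, which gives the first statement. For the same reason we may cut $g$ off smoothly above the largest attainable $p_T$. Then $g=\int d\omega\,\tilde g(\omega)\,p_T^{i\omega}$, with $\tilde g$ decreasing faster than any power. The $c_a(i\omega)$ grow at most polynomially, so the assumed identity can be integrated against $\tilde g$. ∎

The lemma applies to eq. (3.1) once its denominators are cleared. To keep the formulae short, from now on we take $\chi=\chi(\eta)$ and a narrow $W$. Then $\rho=m_W^2/m_t^2$ and $A_j=m_W^2/4$. Multiplying eq. (3.1) by $(j+2)^2[x^2]_j$ and writing $D=\theta+2$, we find the weight

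$$\boxed{\begin{aligned}
w_1={}&\chi\,\Big(p_Tk_\parallel+\frac{m_W^2}4\Big)\big[x^2\,D^2g(xp_T)\big]_0-\frac{m_W^2}4\,\chi''\,\big[x^2\,g(xp_T)\big]_0\\
&-\chi\,p_T^2\,\big[\,d\;D^2g(xp_T)+\rho\,Dg(xp_T)\big]_0 .
\end{aligned}}\tag{3.13}$$

The brackets average over the theoretical decay distribution, with the measured $p_T$ held fixed. The weight is even under reflection, so sect. 2.3 gives our main result.

**Theorem 1.** *Let $\chi$ and $g$ be smooth and vanish for $|\eta|\ge\eta_c$ and $p_T\le p_0$, respectively. Then $w_1$ vanishes outside the acceptance (2.2). For every unpolarised or mirror-symmetric sample, and to all orders in QCD, $\langle w_1(m_t)\rangle=0$.*

Since $w_1$ is linear in $\vec k_T$, its mean is unchanged by any measurement error on $\vec k_T$ that averages to zero at fixed lepton momentum. The resolution function need not be known.

### 3.3 Polarisation effects

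At the Born level, the polarised decay distribution is the unpolarised one multiplied by [12]

$$B=1-\frac{s\cdot n}{N}=1+P\cos\theta_\ell ,\tag{3.14}$$

where $P$ is the degree of polarisation and $\theta_\ell$ is the rest-frame angle between the lepton and the spin. For an antitop the sign of $s$ is reversed. The direction of $\boldsymbol\delta$ is still uniform.

At fixed $\eta$, the product $NB=n\cdot(u-s)$ contains only the harmonics $1$, $\cos\phi$ and $\sin\phi$. We use this fact to build a second relation. Let $\sigma=j+3$ and $\tau=4p_T^2/m_W^2$, and define

$$\begin{aligned}
V(Y,Z)&=(\sigma+2)Y^2-Z,\\
H(Y,Z)&=(\sigma+2)(\sigma+3)Y^4-6(\sigma+2)Y^2Z+3Z^2-3Y^2 .
\end{aligned}\tag{3.15}$$

By eq. (3.5), both are measurable. Define also

$$\begin{gathered}
a_1=3\,[\sigma d+\rho]_j,\qquad a_2=\tfrac38\,[\sigma(\sigma+1)d^2+4\sigma\rho d+2\rho^2]_j,\\
b_1=[x^2]_j,\qquad b_2=\tfrac12\,\big[x^2\big((\sigma+1)d+\rho\big)\big]_j,\qquad b_3=[x^4]_j .
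\end{gathered}\tag{3.16}$$

In appendix A we show that

$$\begin{aligned}
\langle\chi p_T^jH\rangle&=a_1X_1+a_2X_2,\\
\langle\chi p_T^j\tau V\rangle&=b_1X_1+b_2X_2,\\
\langle\chi p_T^j\tau^2\rangle&=b_3X_2 ,
\end{aligned}\tag{3.17}$$

where $X_1=J\big(\chi B\nu V(y,z)\big)/\rho$ and $X_2=J(\chi B\nu^2)/\rho^2$. Three moments thus depend on production and polarisation through only two numbers. Eliminating these gives

$$\Big\langle\chi\,p_T^j\Big(b_1b_3\,H-a_1b_3\,\tau V-(a_2b_1-a_1b_2)\,\tau^2\Big)\Big\rangle=0 .\tag{3.18}$$

When $H$ and $V$ are expanded in monomials, this has the form required by the lemma. We call the resulting weight $w_2$.

**Theorem 2.** *The weight $w_2$ vanishes outside the acceptance (2.2). If the spin dependence of the decay is that of eq. (3.14), then $\langle w_2(m_t)\rangle=0$ for every $d\mu$ and every $s(u)$. For unpolarised or mirror-symmetric samples the same holds to all orders in QCD.*

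No derivative of $\chi$ appears, so $\chi$ may here be a sharp cut. In a general sample the only violation comes from corrections to eq. (3.14). These are of order $\alpha_SP$ and are known to be small [12, 13].

### 3.4 Results for the top quark mass

It remains to show that the sum rules fail at a wrong mass. We use the Born decay with $m_b=0$. In this case $d=(x-\rho)(1-x)$, and $x$ has a density proportional to $x(1-x)$ on $[\rho,1]$. Thus

$$Q_j=\frac{(1+\rho)I_{j+2}-I_{j+3}-\rho\,\frac{j+1}{j+2}\,I_{j+1}}{I_{j+3}},\qquad I_n=\frac{1-\rho^{n+1}}{n+1}-\frac{1-\rho^{n+2}}{n+2}.\tag{3.19}$$

Take $\chi\ge0$, and suppose that the sample contains leptons with $\chi>0$ and $p_T>p_0$. Choose $p_2>p_1>p_0$ so that some of them have $p_T>p_2$. Let $\zeta$ be a smooth function equal to 0 below $p_0$ and to 1 above $p_1$, and set $g=\zeta\,p_T^j$.

**Theorem 3.** *Fix a compact interval of trial masses above $m_W$ that contains $m_t$. For Born decays and every sufficiently large real $j$:*

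1. *For an unpolarised or mirror-symmetric sample, $m_t$ is the only zero of $\langle w_1(m)\rangle$ in the interval, and it is simple.*
2. *The same is true of $\langle w_2(m)\rangle$ for any sample with $P\le P_{\max}<1$.*

The proof is in appendix B. It shows that, with $\rho'=m_W^2/m^2$ and suitable positive normalisations, the two averages tend to

$$\rho'-\rho\qquad\text{and}\qquad-\tfrac32(1-\rho')(\rho'-\rho).\tag{3.20}$$

Because the zeros are simple, the solution stays unique order by order in $\alpha_S$. Large $j$ is used only to exclude degeneracies. Theorems 1 and 2 hold for every $g$, which may be chosen to minimise the experimental error.

Appendix B also shows that the family $w_1$ determines an unknown overall scale of the missing momentum together with the mass. This requires only that the hardest accepted leptons do not lie at the edge of the $\eta$ range.

| $j$ | 0 | 1 | 2 | 4 | $j\to\infty$ |
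|---|---|---|---|---|---|
| $Q_j$ | 0.656 | 0.463 | 0.362 | 0.255 | $(2-\rho)/j$ |
| $d\ln Q_j/d\ln m_t$ | 0.08 | 0.17 | 0.21 | 0.24 | $2\rho/(2-\rho)$ |

*Table 1: Equation (3.19) and its logarithmic slope at $\rho=0.217$.*

Table 1 indicates the sensitivity of the pure moments. As in the $W$ helicity fractions, the mass enters through $m_W^2/m_t^2$. For comparison, the coefficients in table 3 of ref. [3] give a logarithmic slope of 0.59 for $\langle p_T\rangle$. Independence of production therefore costs a factor of about three in slope at $j=2$.

### 3.5 More on theory biases

Ref. [3] suggests enlarging the set of observables to reduce the theory error. For charged leptons, this cannot lead to a sum rule of the kind (2.6).

**Theorem 4.** *Let $w(p)$ be a locally bounded function of the charged-lepton momentum that vanishes outside the acceptance (2.2). If its mean is zero for an unpolarised top of every velocity, then $w=0$ almost everywhere. The same holds for a function of two accepted leptons from independently decaying tops.*

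The proof is in appendix C. If the fiducial mean of an observable $O$ had a production-independent value $c$, the theorem would apply to $O-c$ restricted to the acceptance. Hence $O$ would be constant. Among weights polynomial in the missing momentum, $w_1$ therefore has the lowest possible degree. The theorem concerns exact cancellation for all velocities, and does not exclude approximate cancellations.

In dilepton events the missing momentum is shared by two neutrinos. Its projection on the first lepton is

$$k_{1\parallel}+k_{2\parallel}\cos(\phi_1-\phi_2)+k_{2\perp}\sin(\phi_1-\phi_2).$$

After multiplication by $\chi(\eta_1)\chi(\eta_2)\,p_{T1}^{j_1+1}p_{T2}^{j_2+1}$, eqs. (3.1) and (3.2) turn each term into a charged-lepton moment. The lemma can then be applied to each lepton. The resulting fiducial sum rule is exact for independent unpolarised decays, and mirror symmetry removes the terms linear in either spin. The spin-correlation term remains, and must be taken from a production model. We have not obtained full production independence in this channel.

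## 4 Conclusions

We have constructed leptonic sum rules for the top quark mass that need no production model, even in the presence of lepton cuts. Our findings are as follows:

- The weights $w_1$ have zero mean at the true mass for any mirror-symmetric production, to all orders in QCD. The production error, which is 0.8 GeV in ref. [3] and about 1.5 GeV in ref. [8], is zero for these weights.
- The weights $w_2$ extend this property to arbitrary polarisation, up to terms of order $\alpha_SP$ in the decay.
- Both families determine the mass uniquely in perturbation theory. The first is unbiased by the missing-momentum resolution and can calibrate the missing-momentum scale.
- Charged leptons alone admit no such sum rule.

These results do not establish a total uncertainty below those of eq. (1.1). Higher-order corrections to the decay have to be evaluated with the structure functions of ref. [11], and the effects listed in sect. 2.3 have to be included. The modest slopes in table 1 also call for large samples and accurate control of the mean missing momentum, including the neutrinos from hadron decays. Assessing these requirements needs a detector-level study.

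## A Moments for polarised top quarks

From the definitions, $\partial_\phi y=z-y^2$ and $\partial_\phi z=-y(1+z)$. Successive differentiation gives

$$\partial_\phi(yN^{-\sigma})=\big(z-(\sigma+1)y^2\big)N^{-\sigma},\tag{A.1}$$

$$(\partial_\phi^2+1)(yN^{-\sigma})=(\sigma+1)\big((\sigma+2)y^3-3yz\big)N^{-\sigma},$$

$$(\partial_\phi^3+\partial_\phi)(yN^{-\sigma})=-(\sigma+1)\,H(y,z)\,N^{-\sigma}.$$

The operator $\partial_\phi^3+\partial_\phi$ annihilates $NB$. Since $BN^{-j-2}=(NB)N^{-\sigma}$, integration by parts in $\phi$ yields

$$J\big(\chi B\,H(y,z)\big)=0 .\tag{A.2}$$

We now pass from $(y,z)$ to the measured $(Y,Z)$. Let $\delta^2=\nu d/\rho$ and $e=(\delta^2-\nu)/2$. Equation (3.6) gives $Y=y+\delta_\phi$ and $Z=z+e+\mathbf y\cdot\boldsymbol\delta$. Averaging over the direction of $\boldsymbol\delta$,

$$\begin{aligned}
\overline{Y^2}&=y^2+\tfrac12\delta^2,&\overline{Y^4}&=y^4+3y^2\delta^2+\tfrac38\delta^4,\\
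\overline{Z^2}&=(z+e)^2+\tfrac12\delta^2(1+2z-\nu),\quad&\overline{Y^2Z}&=(y^2+\tfrac12\delta^2)(z+e)+y^2\delta^2 .
\end{aligned}\tag{A.3}$$

Inserting these into eq. (3.15), we find

$$\begin{aligned}
\bar V&=V(y,z)+\tfrac12\big((\sigma+1)\delta^2+\nu\big),\\
\bar H&=H(y,z)+3(\sigma\delta^2+\nu)\,V(y,z)+\tfrac38\big(\sigma(\sigma+1)\delta^4+4\sigma\delta^2\nu+2\nu^2\big).
\end{aligned}\tag{A.4}$$

The moments are computed as in eq. (3.9), with the extra factor $B$. Using $\tau=x^2\nu/\rho$ and eq. (A.2), we obtain eq. (3.17).

## B Uniqueness of the solution

Primes denote decay moments evaluated at the trial mass.

**The threshold.** The function $(1-\zeta)p_T^j$ is supported below $p_1$. Replacing $g$ by $p_T^j$ therefore changes either weight, and its derivative with respect to $\rho'$, by at most a power of $j$ times $p_1^j$. Each normalisation used below is at least a fixed inverse power of $j$ times $p_2^j$. The change is thus exponentially small in comparison, and we may work with pure moments.

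**The decay moments.** Extending the $x$ integrals to $[0,1]$ gives beta functions, with errors ${\cal O}(\rho^j)$. Hence

$$\frac{[(1-x)^n]_j}{[1]_j}=\frac{(n+1)!}{j^n}\big(1+{\cal O}(1/j)\big).\tag{B.1}$$

It follows that $(j+2)Q_j\to2-\rho$, and that

$$\frac{(a_1,\,a_2,\,b_1,\,b_2,\,b_3)}{[1]_j}\ \to\ \Big(3(2-\rho),\ \tfrac34(3-2\rho),\ 1,\ \tfrac12(2-\rho),\ 1\Big).\tag{B.2}$$

The integrands are polynomials in $x$ and $\rho$, apart from the factor $x^j$. These limits therefore hold uniformly, together with their $\rho$ derivatives, on compact subsets of $(0,1)$.

**The weight $w_1$.** By eq. (3.1), which holds at the true mass,

$$\frac{\langle w_1(m)\rangle}{(j+2)\,[x^2]'_j\,\langle\chi p_T^{j+2}\rangle}=(j+2)(Q_j-Q_j')\ \to\ \rho'-\rho .\tag{B.3}$$

**The weight $w_2$.** Equation (A.1), with $\sigma$ replaced by $j+4$, gives $V(y,z)N^{-j-4}=-\partial_\phi(yN^{-j-4})$. Therefore

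$$\int d\phi\,B\,V(y,z)\,N^{-j-4}=\int d\phi\,(\partial_\phi B)\,y\,N^{-j-4},$$

$$\int d\phi\,y^2N^{-j-4}=\frac1{j+5}\int d\phi\,z\,N^{-j-4}.$$

The quantities $N^{\pm1}$, $z$ and $\partial_\phi B$ are bounded, and $B\ge1-P_{\max}$. The Cauchy–Schwarz inequality then gives $X_1/X_2={\cal O}(j^{-1/2})$. From eqs. (3.17) and (B.2),

$$\begin{aligned}
\frac{\langle w_2(m)\rangle}{b_1'b_3'\,\langle\chi p_T^j\tau^2\rangle}\ \to\ &\tfrac34(3-2\rho)-\tfrac32(2-\rho')(2-\rho)-\tfrac34(3-2\rho')+\tfrac32(2-\rho')^2\\
&=-\tfrac32(1-\rho')(\rho'-\rho).
\end{aligned}\tag{B.4}$$

In both cases the convergence is uniform together with one $\rho'$ derivative, and the limit has a single simple zero in $(0,1)$. For large $j$, the normalised average is thus strictly monotonic near $\rho$, with non-zero slope, and does not vanish elsewhere in the interval. By Theorems 1 and 2 it vanishes exactly at $\rho'=\rho$. This proves Theorem 3.

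**An unknown scale.** Let the measured missing momentum be $\lambda\vec k_T$ plus an error of zero conditional mean. We divide it by a trial value $\lambda'$ and set $\kappa=\lambda/\lambda'$. Then

$$\frac{\langle w_1\rangle}{(j+2)^2[x^2]_j'}=(1-\kappa)\frac{m_W^2}4\Big\langle\Big(\chi-\frac{\chi''}{(j+2)^2}\Big)p_T^j\Big\rangle+(\kappa Q_j-Q_j')\langle\chi p_T^{j+2}\rangle .\tag{B.5}$$

Take $\chi>0$ for $|\eta|<\eta_c$, and suppose that the largest accepted $p_T$ exceeds the largest one found near $|\eta|=\eta_c$. Then $\langle|\chi''|p_T^j\rangle/\langle\chi p_T^j\rangle$ is bounded as $j\to\infty$. After division by $\langle\chi p_T^j\rangle$, eq. (B.5) tends to $(1-\kappa)m_W^2/4$. If the sum rules hold for all $j$, then $\lambda'=\lambda$, and eq. (B.3) gives $m=m_t$.

## C Absence of sum rules for charged leptons alone

Averaging $w$ over Lorentz transformations close to the identity, with a smooth weight, preserves the hypothesis of Theorem 4. It only enlarges the acceptance slightly. Such averages are smooth and converge to $w$ locally in $L^1$, so we may take $w$ smooth.

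Define

$$G(N,\eta,\phi)=\frac1{4\pi N^2}\Big[w\Big(\frac{m_tx}{2N}\,n\Big)\Big]_0,\qquad\Psi(v)=\int d\eta\,d\phi\;G(n\cdot v,\eta,\phi),\tag{C.1}$$

for $v$ in the open forward cone. The function $G$ vanishes for $|\eta|>\eta_c$ and for $N>L=m_t/(2p_0)$. Since $n^2=0$, we have $\Box\Psi=0$. The hypothesis states that $\Psi(u)=0$ whenever $u^2=1$.

**Step 1: $\Psi$ vanishes on an open cone.** The function $\psi(t,u)=e^t\Psi(e^tu)$ obeys $\partial_t^2\psi=(\Delta_H+1)\psi$, where $\Delta_H$ is the Laplacian of the unit hyperboloid. It vanishes at $t=0$. By uniqueness for the Cauchy problem, it is odd in $t$.

A velocity along the beam with large enough rapidity satisfies $n\cdot u>L$ for all $|\eta|\le\eta_c$. So do all velocities in a small ball $U$ around it. Hence $\psi=0$ on $U$ for $t\ge0$, and by oddness for all $t$. Thus $\Psi$ vanishes on the convex cone over $U$.

**Step 2: $\Psi$ vanishes everywhere.** We use Holmgren's theorem in the form of ref. [14], Theorem 8.6.8. Let $\Omega_1\subset\Omega_2$ be open convex sets, such that every characteristic hyperplane that meets $\Omega_2$ also meets $\Omega_1$. Then a solution of a constant-coefficient equation in $\Omega_2$ that vanishes in $\Omega_1$ vanishes in $\Omega_2$.

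A null hyperplane that meets the forward cone has the form $l\cdot v=c$, with $l$ future null and $c>0$. It meets every future timelike ray from the origin, and hence the cone over $U$. Therefore $\Psi=0$ in the whole forward cone.

**Step 3: $w$ vanishes.** Fix a direction $n_0$. We have $n\cdot n_0=\cosh(\eta-\eta_0)-\cos(\phi-\phi_0)$. Rescaling the angular differences by $\lambda^{-1/2}$, and using $G=0$ for $N>L$, we find

$$0=\lim_{\lambda\to\infty}\lambda\,\Psi(v+\lambda n_0)=2\pi\int_{n_0\cdot v}^\infty dN\,G(N,\eta_0,\phi_0).\tag{C.2}$$

Since $n_0\cdot v$ is any positive number, $G=0$.

At fixed direction, $N^2G$ is a convolution of $w$, as a function of $\ln p_T$, with the distribution of $-\ln x$. Both have supports bounded below. By Titchmarsh's theorem [15], such a convolution vanishes only if one of its factors does. Hence $w=0$.

For two leptons, we first apply this result to the first lepton, at a fixed velocity of the second top. We then integrate against an arbitrary compactly supported test function of the first momentum, and apply the result to the second lepton. This completes the proof of Theorem 4.
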